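\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Symd}{\operatorname{Symd}}
\newcommand{\Nrp}{\operatorname{Nrp}}
\newcommand{\Trp}{\operatorname{Trp}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\inv}{\mathsf{inv}}
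\newcommand{\I}{\mathsf{I}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title[Quartic extensions and odd degree descent]{A cohomological invariant for quartic extensions and the exact range of odd degree descent for quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be an arbitrary field extension of degree $4$, in any characteristic, and let $D$ be a $2$-torsion Brauer class over $F$ that has index at most $2$ over $E$. We define a cohomological invariant of degree $3$ which vanishes if and only if $D_E$ comes from a quaternion algebra over $F$. For biquadratic extensions this is due to Sivatski, Laghribi--Lorenz and Qu\'eguiner-Mathieu--Tignol. We then determine all $n$ such that, for every extension $E/F$ of degree $n$, the existence of such a quaternion algebra can be tested after an odd degree extension of $F$. In every characteristic, this is the case if and only if $n$ is odd or $n\leq 4$. The answer is the same for the descent of anisotropic parts of quadratic forms in dimension $3$, and in dimension $4$ with trivial discriminant.
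\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Fields in this article have arbitrary characteristic. Let $E/F$ be a finite field extension and let $D\in\Br_2(F)$ be a $2$-torsion Brauer class with $\ind(D_E)\leq 2$. We say that $D_E$ has a \emph{quaternion descent to $F$} if $D_E=[Q_E]$ for some quaternion algebra $Q$ over $F$. This always holds when $[E:F]\leq 3$. When $[E:F]=4$, the class $D$ is represented by an algebra $A$ of degree $8$ containing $E$, and a quaternion descent amounts to a decomposition $A=Q\otimes A'$ with $E\subseteq A'$. The indecomposable algebras of Amitsur--Rowen--Tignol \cite{ART} and Rowen \cite{Rowen} show that it need not exist.

Earlier work on this problem concerns biquadratic extensions. For classes split by a suitable triquadratic extension containing $E$, an obstruction of cohomological degree $3$ was found by Sivatski \cite{Siv} in characteristic not $2$ and by Laghribi and Lorenz \cite{LL} in characteristic $2$. Like the invariant of biquaternion algebras in \cite{Barry,BCL}, it is obtained by transferring an Albert form. As an application, Laghribi and Lorenz proved an odd degree descent theorem \cite[Theorem 6.1]{LL}: if $E=F(\wp^{-1}(b),\sqrt d)$ is a mixed biquadratic extension and $D_{EM}$ has a quaternion descent to $M$ for some extension $M/F$ of odd degree, then $D_E$ has a quaternion descent to $F$. They deduced a similar statement for quadratic forms of small dimension \cite[Theorem 6.6]{LL}.

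Recently, Qu\'eguiner-Mathieu and Tignol \cite{QT} rebuilt the invariant from the discriminant of symplectic involutions \cite{GPT,BGT2}. They proved that it is the only obstruction for every biquadratic extension that is not purely inseparable, and that there is no obstruction for purely inseparable ones. A corestriction argument then gives odd degree descent in the separable biquadratic case, which had been left open in \cite[Remark 6.2]{LL}. So we claim nothing new for biquadratic extensions.

Our purpose is to remove every hypothesis on the quartic extension, and to find out for which other degrees the odd degree descent theorem holds. After recalling some background in Section~\ref{sec_Prelim}, we construct in Section~\ref{sec_Construction}, for any extension $E/F$ of degree $4$, an invariant
\[\inv_E(D)\in H_2^3(F)\,/\,(\norm_{E/F}(E^\ast))\cdot D.\]
In Section~\ref{sec_Triviality} we prove that \emph{$\inv_E(D)=0$ if and only if $D_E$ has a quaternion descent to $F$}, see Theorem~\ref{thm_Triviality}. This includes cyclic, dihedral and simple inseparable extensions. The main difficulty lies in the extensions with Galois group $A_4$ or $S_4$, which have no quadratic subfield. For these the invariant is at first only available over the cubic resolvent. To produce a quaternion algebra over $F$ itself, we make the composition formula of Becher, Grenier-Boley and Tignol \cite{BGT2} Galois equivariant and argue as in Springer's theory of twisted compositions \cite[\S36]{KMRT}.

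Section~\ref{sec_Descent} derives odd degree descent along all quartic extensions, for quaternion algebras and for quadratic forms of small dimension, see Theorems~\ref{thm_DescentAlgebras} and~\ref{thm_DescentForms}. In Section~\ref{sec_Counter} we construct counterexamples to both statements in every even degree $n\geq 6$ and every characteristic. Hence \emph{odd degree descent for quaternion algebras holds along all extensions of degree $n$ if and only if $n$ is odd or $n\leq 4$}, see Theorem~\ref{thm_Range}. For quadratic forms of arbitrary dimension one degree remains undecided, namely $n=4$, see Remark~\ref{rem_Open}.

\section{Preliminaries and Notation}\label{sec_Prelim}

\subsection{Quadratic forms and cohomology}

We follow \cite{EKM}. A quadratic form is \emph{nonsingular} if its polar form has trivial radical. It is \emph{nondegenerate} if it is nonsingular or if, in characteristic $2$, the radical is an anisotropic line. We write $\varphi_\an$ for the anisotropic part of $\varphi$ and $\sim$ for Witt equivalence. We freely use Springer's theorem on odd degree extensions, the Arason--Pfister Hauptsatz, and Scharlau's norm principle, which says that the norm of a similarity factor is a similarity factor.

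The group $H_2^n(F)$ is $H^n(F,\Z/2\Z)$ in characteristic not $2$ and the Kato--Milne cohomology group in characteristic $2$. We identify $H_2^2(F)$ with $\Br_2(F)$. For $\lambda\in F^\ast$ and $D\in\Br_2(F)$ there is a product $(\lambda)\cdot D\in H_2^3(F)$, equal to $\mathrm{dlog}(\lambda)\wedge D$ in characteristic $2$. For a finite extension $M/F$, restriction followed by corestriction is multiplication by $[M:F]$, and
\begin{equation}\label{eq_Projection}
\cor_{M/F}\bigl((\mu)\cdot D_M\bigr)=(\norm_{M/F}(\mu))\cdot D\qquad\text{for }\mu\in M^\ast.
\end{equation}
For $n=2,3$ we have the invariants $e^n\colon\I_q^n(F)\to H_2^n(F)$, and $e^3(\qf{1,-\lambda}\otimes\chi)=(\lambda)\cdot e^2(\chi)$. They are surjective with kernel $\I_q^{n+1}(F)$, by theorems of Merkurjev, Merkurjev--Suslin and Rost in characteristic not $2$ and of Sah and Kato in characteristic $2$, see \cite[\S16]{EKM} and \cite{Kato}.

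\subsection{Central simple algebras}

Here our reference is \cite{KMRT}. For a quaternion algebra $Q$, let $n_Q$ be its norm form and $n_Q^0$ the restriction of $n_Q$ to the space $Q^0$ of elements of trace zero. A nondegenerate ternary form $\gamma$ is similar to $n_Q^0$, where $Q$ is the even Clifford algebra $C_0(\gamma)$.

A class $D\in\Br_2(F)$ of index at most $4$ has an \emph{Albert form}, that is, a $6$-dimensional form $\varphi\in\I_q^2(F)$ with $e^2(\varphi)=D$. Its Witt index is $0$, $1$ or $3$ according as $\ind(D)$ is $4$, $2$ or $1$. Let $B$ be a central simple algebra of degree $4$ with a symplectic involution $\sigma$. The Pfaffian norm $\Nrp_\sigma$ is a quadratic form on $\Symd(B,\sigma)=\{x+\sigma(x)\mid x\in B\}$, and it is an Albert form of $[B]$ by \cite[(16.8)]{KMRT}. It is characterized by $\Nrp_\sigma^2=\Nrd_B$ and $\Nrp_\sigma(1)=1$. Every $x\in\Symd(B,\sigma)$ satisfies
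\begin{equation}\label{eq_Pfaffian}
x^2-\Trp_\sigma(x)x+\Nrp_\sigma(x)=0,
\end{equation}
where $\Trp_\sigma(x)$ is the value of the polar form of $\Nrp_\sigma$ at $(1,x)$.

\begin{lemma}\label{lem_FourDim}
Let $E/F$ be a field extension and $\psi$ a nonsingular $4$-dimensional form over $F$ such that $\psi_E$ has trivial discriminant. Then $\psi_E\cong(\lambda n_Q)_E$ for some $\lambda\in F^\ast$ and some quaternion algebra $Q$ over $F$. In particular $e^2(\psi_E)=[Q_E]$.
\end{lemma}
\begin{proof}
Write $\psi=\lambda\nu\perp\lambda'\nu'$, where $\nu,\nu'$ are norm forms of quadratic \'etale algebras. The hypothesis says that $\nu_E\cong\nu'_E$. Take $Q$ with norm form $\qf{1,\lambda\lambda'}\otimes\nu$.
\end{proof}

\subsection{Quadratic extensions}

Let $K=F(\delta)$ be a quadratic extension of $F$, separable or not, and let $s\colon K\to F$ be a nonzero linear map with $s(1)=0$. It is unique up to a scalar. The transfer $s_\ast$ maps $\I_q^n(K)$ to $\I_q^n(F)$, see \cite[Corollary 21.5]{EKM}. For $\lambda\in K^\ast$, the binary bilinear form $s_\ast\qf{\lambda}$ has signed determinant $\norm_{K/F}(\lambda)$, and $s_\ast\qf1$ is metabolic. By Frobenius reciprocity, $s_\ast(\chi_K)$ is hyperbolic for every nonsingular form $\chi$ over $F$. We need the well known converse with a prescribed vector. In the inseparable case the argument is that of \cite[Lemma 3.2]{LL}.

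\begin{lemma}\label{lem_Structure}
Let $(V,\varphi)$ be an anisotropic nonsingular quadratic space over $K$ such that $s_\ast(\varphi)$ is hyperbolic, and let $v\in V$ with $\varphi(v)\in F$. Then there is an $F$-subspace $V_0\ni v$ with $V=V_0\otimes_FK$ and $\varphi(V_0)\subseteq F$.
\end{lemma}
\begin{proof}
Suppose that $K/F$ is separable. Let $V_0$ be a maximal totally isotropic subspace of $s_\ast(\varphi)$ containing $v$, so that $\dim_FV_0=\dim_KV$. If $V_0\cap\delta V_0\neq0$, then $V_0$ contains a line $Kw$, so $\lambda^2\varphi(w)\in F$ for all $\lambda\in K$. Then all squares of $K$ lie in $F$, which is absurd. Thus $V=V_0\oplus\delta V_0$.

Suppose that $K/F$ is inseparable and $V\neq 0$. As $s_\ast(\varphi)$ is isotropic, we may assume $c=\varphi(v)\neq0$. Let $b$ be the polar form. Choose $w$ with $b(v,w)=c$ and write $\varphi(w)=cx$. The vector $w'=w+xv$ satisfies $b(v,w')=c$ and $\varphi(w')=cx^2\in F$. So the plane spanned by $v,w'$ is nonsingular and defined over $F$. Its orthogonal complement has hyperbolic transfer, and induction applies.
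\end{proof}

\begin{corollary}\label{cor_Quadratic}
If $D\in\Br_2(F)$ and $\ind(D_K)\leq2$, then $D_K$ has a quaternion descent to $F$.
\end{corollary}
\begin{proof}
We may assume $D_K\neq0$. As $\ind(D)\leq4$, there is an Albert form $\varphi$ of $D$. The form $(\varphi_K)_\an$ has dimension $4$ and hyperbolic transfer. Apply Lemmas~\ref{lem_Structure} and~\ref{lem_FourDim}.
\end{proof}

\section{Construction of the invariant}\label{sec_Construction}

In this section and the next, $E/F$ is a field extension of degree $4$ and $D\in\Br_2(F)$ satisfies $\ind(D_E)\leq2$. Since $D$ is split by an extension of $E$ of degree at most $2$, it is represented by a central simple $F$-algebra $A$ of degree $8$ containing $E$. The pair $(A,E)$ is unique up to isomorphism by the Skolem--Noether theorem. The centralizer $H$ of $E$ in $A$ is the quaternion $E$-algebra with $[H]=D_E$.

As in \cite{QT}, we work with the involutions of $A$ that extend the canonical involution of $H$. We call them \emph{adapted}. They exist by \cite[(4.14)]{KMRT}. Since $E$ is the centralizer of $H$, if $\sigma$ is one of them then the others are the involutions $\Int(\ell)\circ\sigma$ with $\ell\in E^\ast$.

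An adapted involution $\sigma$ is symplectic. In characteristic $2$ this holds because $1\in\Symd(H,\sigma)$. In other characteristics $E/F$ is separable, and over a separable closure $\sigma$ is symplectic on $\epsilon A\epsilon$ for each primitive idempotent $\epsilon$ of $E$. For the same reasons, $\sigma$ is symplectic on the centralizer of any intermediate field of $E/F$.

\subsection{Extensions with a quadratic subfield}

Suppose that $E$ contains a quadratic extension $K$ of $F$. If there are several, which happens only when $E/F$ is biquadratic, we fix one. Everything below holds for each choice. Let $B\supseteq H$ be the centralizer of $K$ in $A$. It is a $K$-algebra of degree $4$ with $[B]=D_K$. For an adapted involution $\sigma$, we denote by $\varphi_\sigma$ the Pfaffian norm on $V_\sigma=\Symd(B,\sigma)$. It is an Albert form of $D_K$. We have $E=\Symd(H,\sigma)\subseteq V_\sigma$, and $\varphi_\sigma|_E=\norm_{E/K}$ by \eqref{eq_Pfaffian}.

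\begin{proposition}\label{prop_Change}
We have $s_\ast(\varphi_\sigma)\in\I_q^3(F)$. The class $\Delta(\sigma)=e^3(s_\ast(\varphi_\sigma))$ satisfies
\begin{equation}\label{eq_Change}
\Delta(\Int(\ell)\circ\sigma)=\Delta(\sigma)+(\norm_{E/F}(\ell))\cdot D\qquad\text{for all }\ell\in E^\ast.
\end{equation}
\end{proposition}
\begin{proof}
Choose $\chi\in\I_q^2(F)$ with $e^2(\chi)=D$. In the Witt group, $\varphi_\sigma=\chi_K+\eta$ with $\eta\in\I_q^3(K)$. Hence $s_\ast(\varphi_\sigma)=s_\ast(\eta)\in\I_q^3(F)$.

Put $\sigma'=\Int(\ell)\circ\sigma$ and $\lambda=\norm_{E/K}(\ell)$. Then $V_{\sigma'}=\ell V_\sigma$. The quadratic forms $x\mapsto\varphi_{\sigma'}(\ell x)$ and $x\mapsto\lambda\varphi_\sigma(x)$ on $V_\sigma$ have the same square $\Nrd_B(\ell x)$ and the same nonzero value at $1$, so they are equal. Therefore
\[s_\ast(\varphi_{\sigma'})=s_\ast\qf\lambda\otimes\chi+s_\ast(\lambda\eta)\equiv\qf{1,-\norm_{K/F}(\lambda)}\otimes\chi+s_\ast(\eta)\pmod{\I_q^4(F)}.\]
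Applying $e^3$ gives \eqref{eq_Change}.
\end{proof}

\subsection{Primitive extensions}\label{subsec_Primitive}

We call $E/F$ \emph{primitive} if it has no quadratic subfield. In this case $E/F$ is separable. Let $F_s$ be a separable closure of $F$ with Galois group $\Gamma$. We indicate scalar extension to $F_s$ by the subscript $s$. The group $\Gamma$ permutes the primitive idempotents $\epsilon_0,\dots,\epsilon_3$ of $E_s$ through $A_4$ or $S_4$. Whenever $i,j,k$ occur together, it is understood that $\{i,j,k\}=\{1,2,3\}$.

The three partitions $\{0,i\}\cup\{j,k\}$ are permuted transitively by $\Gamma$. Let $\Gamma_R$ be the stabilizer of $\{0,1\}\cup\{2,3\}$. Its fixed field $R$ is the cubic resolvent of $E/F$. The $\Gamma_R$-invariants of $F_s(\epsilon_0+\epsilon_1)\oplus F_s(\epsilon_2+\epsilon_3)$ form a quadratic extension $K$ of $R$ inside the field $E_R=E\otimes_FR$. So $\Delta(\sigma_R)\in H_2^3(R)$ is defined for every adapted involution $\sigma$ on $A$, and we set
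\[\Delta(\sigma)=\cor_{R/F}(\Delta(\sigma_R))\in H_2^3(F).\]
Since $[R:F]=3$, formula \eqref{eq_Change} remains valid. This justifies the following definition in all cases.

\begin{definition}
The invariant $\inv_E(D)$ is the class of $\Delta(\sigma)$ in the quotient $H_2^3(F)/(\norm_{E/F}(E^\ast))\cdot D$, where $\sigma$ is any adapted involution.
\end{definition}

By \eqref{eq_Change}, we have $\inv_E(D)=0$ if and only if $\Delta(\sigma)=0$ for some adapted $\sigma$.

\begin{remark}
The following comparisons will not be used later. Let $E/K$ be separable and write $\varphi_\sigma=\norm_{E/K}\perp\psi$. In \cite[Proposition 3.3]{LL}, the form that is transferred is an Albert form $\norm_{E/K}\perp\psi'$ of $D_K$. Both $\psi$ and $\psi'$ have even Clifford algebra $H$, so $\psi'\cong\mu\psi$ with $\mu\in K^\ast$ by \cite[(15.7)]{KMRT}. Comparing Clifford invariants gives $\mu=\norm_{E/K}(\ell)$ for some $\ell\in E^\ast$. Hence that form is $\varphi_{\Int(\ell)\circ\sigma}$, and $\inv_E(D)$ extends the invariant of \cite{LL}. If $E/F$ is separable biquadratic, then $s_\ast(\varphi_\sigma)\sim s_\ast(\psi)$, and the latter is by definition similar to the discriminant Pfister form of $\sigma$ from \cite{BGT2}. We then recover the invariant of \cite{QT}.
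\end{remark}

For the rest of this section $E/F$ is primitive and $\sigma$ is adapted. Over $F_s$, the involution $\sigma$ is adjoint to an alternating form, which the $\epsilon_a$ decompose into four orthogonal planes. Let $S=M_2(F_s)$, with canonical involution $x\mapsto\bar x$ and norm $n$. Choosing a symplectic basis of each plane, we identify $A_s$ with $M_4(S)$ in such a way that the $\epsilon_a$ are the diagonal matrix units and $\sigma(x)_{ab}=\overline{x_{ba}}$.

Let $W_i$ be the space of all $x\in A_s$ with $\sigma(x)=x$ whose entries other than $x_{0i},x_{i0},x_{jk},x_{kj}$ vanish. It has dimension $8$. The group $\Gamma$ permutes $W_1,W_2,W_3$ as it permutes the partitions. Hence
\[W_1\oplus W_2\oplus W_3=W\otimes_FF_s\]
for an $F$-subspace $W\subseteq A$. We write $w=w_1+w_2+w_3$ for the corresponding decomposition. If $w\in W$, then $\Gamma$ permutes $w_1,w_2,w_3$ transitively.

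The stabilizer of the pair $\{0,1\}$ has index $2$ in $\Gamma_R$. Choose $\kappa_{01}$ in its fixed field but not in $R$, and define $\kappa_{ab}$ for every unordered pair $\{a,b\}$ by $\Gamma$-equivariance. Put $d_{ab}=\kappa_{ab}-\kappa_{a'b'}$, where $\{a',b'\}$ is the complementary pair. These elements are nonzero and equivariant, and $d_{a'b'}=-d_{ab}$. We abbreviate $d_i=d_{0i}$ and note that $d_1d_2d_3$ is fixed by $\Gamma$. For $x\in W_i$ and $y\in W_j$ we define $x\ast y=y\ast x\in W_k$ and $q_i(x)\in F_s$ by
\[(x\ast y)_{ab}=d_{ab}\,(xy+yx)_{ab}\quad(a\neq b),\qquad q_i(x)=d_jd_k\bigl(n(x_{jk})-n(x_{0i})\bigr).\]
Let $b_i$ be the polar form of the nonsingular quadratic form $q_i$. Up to the factors $d_{ab}$, identity \eqref{eq_Comp} below is the composition formula of \cite{BGT2}.

\begin{lemma}\label{lem_Composition}
The product $\ast$ and the family $(q_1,q_2,q_3)$ are $\Gamma$-equivariant. For $x,x'\in W_i$, $y\in W_j$ and $z\in W_k$ we have
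\begin{align}
q_k(x\ast y)&=q_i(x)q_j(y),\label{eq_Comp}\\
x\ast(x\ast y)&=q_i(x)\,y,\label{eq_Square}\\
x\ast(x'\ast y)+x'\ast(x\ast y)&=b_i(x,x')\,y,\label{eq_Linear}\\
b_k(x\ast y,z)&=b_j(y,x\ast z).\label{eq_Assoc}
\end{align}
\end{lemma}
\begin{proof}
Put $\alpha=x_{0i}$, $\beta=x_{jk}$, $\xi=y_{0j}$, $\eta=y_{ik}$ and $u=x\ast y$. Then
\[u_{0k}=d_k(\alpha\eta+\xi\beta),\qquad u_{ij}=-d_k(\bar\alpha\xi+\eta\bar\beta).\]
The cross terms in $n(\bar\alpha\xi+\eta\bar\beta)$ and in $n(\alpha\eta+\xi\beta)$ both equal the trace of $\bar\alpha\xi\beta\bar\eta$. Hence $n(u_{ij})-n(u_{0k})=d_k^2(n(\beta)-n(\alpha))(n(\eta)-n(\xi))$, which gives \eqref{eq_Comp}. Next,
\[(x\ast u)_{0j}=d_j(\alpha u_{ij}+u_{0k}\bar\beta)=q_i(x)\xi,\qquad
(x\ast u)_{ik}=-d_j(\bar\alpha u_{0k}+u_{ij}\beta)=q_i(x)\eta.\]
This is \eqref{eq_Square}, and \eqref{eq_Linear} is its linearization. Linearizing \eqref{eq_Comp} gives $b_k(x\ast y,x\ast y')=q_i(x)b_j(y,y')$. Taking $y'=x\ast z$ we get \eqref{eq_Assoc} when $q_i(x)\neq0$, and such $x$ span $W_i$. Finally, $\ast$ is equivariant by construction, and then so are the $q_i$ by \eqref{eq_Square}.
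\end{proof}

In particular $q_1$ is defined over $R$. It is related to the Albert form $\varphi_{\sigma_R}$ as follows. Over $F_s$, the centralizer of $K$ consists of the block diagonal matrices with blocks $\{0,1\}$ and $\{2,3\}$. Thus $V_{\sigma_R}\otimes_RF_s=E_s\oplus W_1$, and the Pfaffian norm of an element $x$ of this space is
\[\bigl(x_{00}x_{11}-n(x_{01})\bigr)(\epsilon_0+\epsilon_1)+\bigl(x_{22}x_{33}-n(x_{23})\bigr)(\epsilon_2+\epsilon_3).\]
The functional $\lambda(\epsilon_0+\epsilon_1)+\mu(\epsilon_2+\epsilon_3)\mapsto(\lambda-\mu)/d_1$ is defined over $R$ and kills $1$. We take for $s\colon K\to R$ its multiple by $d_1d_2d_3$. Then
\begin{equation}\label{eq_TransferSplit}
s_\ast(\varphi_{\sigma_R})\cong s_\ast(\norm_{E_R/K})\perp q_1 .
\end{equation}

\begin{lemma}\label{lem_Restriction}
We have $\Delta(\sigma)_R=\Delta(\sigma_R)$.
\end{lemma}
\begin{proof}
Put $h=\Delta(\sigma_R)$ and let $\tilde R$ be the Galois closure of $R/F$. Over $\tilde R$ the extension $E$ becomes separable biquadratic. So $\norm_{E_R/K}$ becomes a form defined over $\tilde R$, and its transfer becomes hyperbolic. By \eqref{eq_TransferSplit}, $h_{\tilde R}=e^3(q_1)$.

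All three forms $q_i$ are defined over $\tilde R$, and they are the Galois conjugates of $q_1$. They are similar over $\tilde R$: by \eqref{eq_Comp}, multiplication by an anisotropic $\tilde R$-rational vector of $W_i$ is a similitude from $q_j$ to $q_k$. Hence $h_{\tilde R}$ is invariant under $\mathrm{Gal}(\tilde R/F)$. By the double coset formula, $(\cor_{R/F}h)_R$ equals $3h$ if $\tilde R=R$, and $h+\cor_{\tilde R/R}(h_{\tilde R})=3h$ otherwise. As $2h=0$, we are done.
\end{proof}

\section{Triviality of the Invariant}\label{sec_Triviality}

We now show that $\inv_E(D)$ is the only obstruction to a quaternion descent. We start with the extensions that have a quadratic subfield.

\begin{proposition}\label{prop_Tower}
Suppose that $E$ contains a quadratic extension $K=F(\delta)$ of $F$. Then $\inv_E(D)=0$ if and only if $D_E$ has a quaternion descent to $F$.
\end{proposition}
\begin{proof}
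Suppose that $D_E=[Q_E]$. Then $D+[Q]$ is represented by an algebra $A'$ of degree $4$ containing $E$, and we may take $A=Q\otimes A'$. By \cite[(4.14)]{KMRT} there is an involution $\tau$ on $A'$ that is the identity on $E$. The tensor product $\sigma$ of the canonical involution of $Q$ with $\tau$ is adapted. By Corollary~\ref{cor_Quadratic}, the centralizer of $K$ in $A'$ can be identified with $Q'_K$ for a quaternion $F$-algebra $Q'$.

On $Q'_K$ we have $\tau(x)=y\bar xy^{-1}$ for a unit $y$ with $\bar y=\pm y$. We have in fact $\bar y=-y$, since in characteristic not $2$ the canonical involution is not the identity on $E$. For $\ell\in E$ we get $\overline{\ell y}=-y\bar\ell=-\ell y$. So $Ey$ is a $4$-dimensional $F$-subspace of the $6$-dimensional $F$-space $Q'^0\otimes_FK$. It therefore contains a nonzero element $\ell y$ of $Q'^0$. After replacing $\sigma$ by $\Int(\ell)\circ\sigma$, the restriction of $\sigma$ to $B=(Q\otimes Q')_K$ is defined over $F$. Then $\varphi_\sigma$ is defined over $F$, and $\Delta(\sigma)=0$.

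Conversely, suppose that $\Delta(\sigma)=0$ for an adapted $\sigma$. By Corollary~\ref{cor_Quadratic} we may assume that $\varphi=\varphi_\sigma$ is anisotropic. Let $b$ be its polar form. The $12$-dimensional form $s_\ast(\varphi)$ lies in $\I_q^4(F)$, so it is hyperbolic. Lemma~\ref{lem_Structure} provides an $F$-structure $(V_0,\varphi_0)$ of $(V_\sigma,\varphi)$ with $1\in V_0$. By Lemma~\ref{lem_FourDim}, it suffices to find a nonsingular $4$-dimensional form $\psi$ over $F$ with $\psi_E\sim\varphi_E$.

Pick $x\in E\setminus K$ and write $x=x_0+\delta x_1$ with $x_0,x_1\in V_0$. Let $\gamma$ be the restriction of $\varphi_0$ to a $3$-dimensional subspace $U$ containing $1,x_0,x_1$. The restriction of $\gamma_K$ to $K+Kx$ is $\norm_{E/K}$, so $\gamma_E$ is isotropic. We distinguish three cases.

\emph{Case 1: the polar form of $\gamma$ is nonzero.} Since $\gamma$ is anisotropic, it is nondegenerate. So $\gamma\cong c\,n_{Q'}^0$ for some $c\in F^\ast$ and a quaternion $F$-algebra $Q'$, which is split by $E$. The nonsingular $10$-dimensional form $\varphi_0\perp-c\,n_{Q'}$ has a totally isotropic subspace of dimension $3$. It is thus Witt equivalent to a $4$-dimensional form $\psi$, and $\psi_E\sim\varphi_E$.

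In the other two cases $b$ vanishes on $U$. Then the characteristic is $2$ and $b(1,x)=0$. By \eqref{eq_Pfaffian} we have $x^2=\varphi(x)=\varphi(x_0)+\delta^2\varphi(x_1)$.

\emph{Case 2: $b$ vanishes on $U$ and $K/F$ is inseparable.} Then $x^2\in F$, so all squares of $E$ lie in $F$. Completing a basis of $U$ to a symplectic basis, we write $\varphi_0\cong[c_1,c_1']\perp[c_2,c_2']\perp[c_3,c_3']$ with $\gamma=\qf{c_1,c_2,c_3}$. Here $[c,c']$ is the form $cX^2+XY+c'Y^2$. After renumbering, $c_3=\mu_1^2c_1+\mu_2^2c_2$ with $\mu_1,\mu_2\in E$. In the Witt group, $[c,c']$ is biadditive and $[\mu^2c,c']=[c,\mu^2c']$. So we can take
\[\psi=[c_1,\,c_1'+\mu_1^2c_3']\perp[c_2,\,c_2'+\mu_2^2c_3'].\]

\emph{Case 3: $b$ vanishes on $U$ and $K/F$ is separable.} As $x\notin K\cdot1$, there is $r_0\in V_0$ with $b(1,r_0)=0$ and $t=b(x,r_0)\neq0$. Put $r=r_0+\delta\cdot 1$. Then $\varphi(r)=\varphi(r_0)+\delta^2\notin F$. The reflection along $r$ fixes $1$ and sends $x$ to $x'=x+t\varphi(r)^{-1}r$. Hence the restriction of $\varphi$ to $K+Kx'$ is again isometric to $\norm_{E/K}$. Let $\iota$ be the conjugation of $V_0\otimes_FK$. We have $b(x,\iota x)=b(r,\iota r)=0$ and $b(x,\iota r)=t$, whence
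\[b(x',\iota x')=\norm_{K/F}(t)\,\mathrm{Tr}_{K/F}\bigl(\varphi(r)^{-1}\bigr)\neq0.\]
If we form $U$ and $\gamma$ from $x'$ instead of $x$, we are therefore in Case 1.
\end{proof}

For primitive extensions we use the notation of Section~\ref{subsec_Primitive}. The key step is to find an element of $W$ whose three components anticommute. The following proof is modelled on the description of twisted compositions with isotropic cubic norm, see \cite[\S36]{KMRT}. The use of a cubic form over a tower of quadratic extensions follows \cite[\S7]{BGT1}.

\begin{lemma}\label{lem_Triple}
Let $E/F$ be primitive and let $\sigma$ be adapted with $\Delta(\sigma)=0$. Then there is a nonzero $w\in W$ with $w_i\ast w_j=0$ for all $i\neq j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_Restriction} and the Hauptsatz, $s_\ast(\varphi_{\sigma_R})$ is hyperbolic. By \eqref{eq_TransferSplit}, the $8$-dimensional form $q_1$ is then Witt equivalent over $R$ to a form of dimension $4$. So its Witt index over $R$ is at least $2$.

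By \eqref{eq_Assoc}, the expression $T(v)=b_k(v_i\ast v_j,v_k)$ does not depend on the ordering of $i,j,k$. It is $\Gamma$-equivariant, so it defines a cubic form $T$ on $W$ over $F$. We claim that $T$ has a nontrivial zero. A cubic form with a nontrivial zero over a quadratic extension has one over the base field \cite[Proposition 7.2]{BGT1}. Being a sum of quaternion classes, $D$ is split by a tower $F'\subseteq F_s$ of quadratic extensions, and it suffices to find a zero over $F'$. We have $H\otimes_FF'\cong M_2(E\otimes_FF')$. Let $\nu$ correspond to a nilpotent matrix unit. Then $\nu^2=0$ and $\sigma(\nu)=-\nu$, and in $M_4(S)$ the element $\nu$ is diagonal with nonzero diagonal entries. Hence $\nu W_{F'}\nu$ is a nonzero subspace of $W_{F'}$. Each of its elements $v$ satisfies $v_iv_j=0$, so $T(v)=0$. This proves the claim.

Fix a nonzero $v\in W$ with $T(v)=0$. Put $\lambda_i=q_i(v_i)$ and $p_k=v_i\ast v_j$. Then $p=p_1+p_2+p_3$ lies in $W$. By \eqref{eq_Square} we have $p_i\ast v_k=\lambda_kv_j$. So \eqref{eq_Linear}, applied to $x=p_i$, $x'=v_i$, $y=v_k$, and \eqref{eq_Comp} yield
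\begin{equation}\label{eq_Idempotent}
p_i\ast p_j=-\lambda_kp_k,\qquad q_k(p_k)=\lambda_i\lambda_j.
\end{equation}
The $\lambda_i$ are Galois conjugate. If they vanish, we take $w=p$ when $p\neq0$ and $w=v$ when $p=0$.

Assume now that the $\lambda_i$ are nonzero. Let $P_i\subseteq W_i$ be the hyperplane orthogonal to $p_i$, and put
\[f_{ji}(x)=\lambda_i^{-1}\,p_k\ast x\qquad\text{for }x\in P_i.\]
By \eqref{eq_Assoc} and \eqref{eq_Idempotent}, $f_{ji}$ maps $P_i$ to $P_j$. By \eqref{eq_Square} and \eqref{eq_Idempotent}, $f_{ij}\circ f_{ji}$ is the identity. For $x\in P_i$, identity \eqref{eq_Linear} gives
\[p_i\ast(x\ast p_k)=-x\ast(p_i\ast p_k)=\lambda_j\,p_j\ast x,\]
which means that $f_{kj}\circ f_{ji}=f_{ki}$. Consequently the space
\[P=\{w\in P_1\oplus P_2\oplus P_3\mid w_j=f_{ji}(w_i)\text{ for all }i\neq j\}\]
projects isomorphically onto $P_1$. It is stable under $\Gamma$. For $w\in P$, the value $q(w)=\lambda_i^{-1}q_i(w_i)$ does not depend on $i$, by \eqref{eq_Comp} and \eqref{eq_Idempotent}. So $(P,q)$ is a quadratic space defined over $F$.

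Over $R$, the form $q$ is similar to the restriction of $q_1$ to a hyperplane. This restriction is isotropic because $q_1$ has Witt index at least $2$. By Springer's theorem there is a nonzero $w\in P\cap W$ with $q(w)=0$. It satisfies
\[w_i\ast w_j=\lambda_i^{-1}\,w_i\ast(w_i\ast p_k)=q(w)\,p_k=0.\qedhere\]
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm_Triviality}
Let $E/F$ be any field extension of degree $4$ and let $D\in\Br_2(F)$ with $\ind(D_E)\leq2$. Let $A\supseteq E$ be the algebra of degree $8$ representing $D$. The following are equivalent:
\begin{enumerate}
\item $\inv_E(D)=0$;
\item $A=Q\otimes_FA'$ for a quaternion subalgebra $Q$ and a central simple subalgebra $A'$ of degree $4$ containing $E$;
\item $D_E$ has a quaternion descent to $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (ii) holds, then $H=Q\otimes_FE$, which gives (iii). If $D_E=[Q_E]$, then $D+[Q]$ is represented by an algebra $A'\supseteq E$ of degree $4$, and (ii) follows from the uniqueness of $(A,E)$. In view of Proposition~\ref{prop_Tower}, we may now assume that $E/F$ is primitive.

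(iii) $\Rightarrow$ (i): Proposition~\ref{prop_Tower}, applied over $R$, gives $\inv_{E_R}(D_R)=0$. This means that $\Delta(\sigma_R)=(\norm_{E_R/R}(\ell))\cdot D_R$ for some $\ell\in E_R^\ast$. By \eqref{eq_Projection} and the transitivity of norms,
\begin{equation}\label{eq_Corestrict}
\Delta(\sigma)=\bigl(\norm_{E/F}(\norm_{E_R/E}(\ell))\bigr)\cdot D,
\end{equation}
so $\inv_E(D)=0$.

(i) $\Rightarrow$ (ii): We may assume $D_E\neq0$, since otherwise (iii) is clear. Choose an adapted $\sigma$ with $\Delta(\sigma)=0$, and $w\in W$ as in Lemma~\ref{lem_Triple}. The $w_i$ are conjugate, hence all nonzero. The relation $w_i\ast w_j=0$ says that $w_iw_j=-w_jw_i$. By \eqref{eq_Square} it also gives $q_i(w_i)=0$. Therefore
\[w_i^2=n((w_i)_{0i})(\epsilon_0+\epsilon_i)+n((w_i)_{jk})(\epsilon_j+\epsilon_k)\]
is a scalar $a_i\in F_s$.

Suppose that $a_1=0$. Then $w_1$ is an isotropic vector of $\varphi_{\sigma_R}$ orthogonal to the nonsingular plane $E_R$. This plane becomes hyperbolic over $E_R$. So the Albert form $\varphi_{\sigma_R}$ has Witt index at least $2$ over $E_R$, and $D_{E_R}=0$. As $[E_R:E]=3$, this contradicts $D_E\neq0$. Hence $a_1$ and its conjugates $a_2,a_3$ are nonzero, and the $w_i$ are invertible.

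Conjugation by $w_i$ permutes the $\epsilon_a$ by the double transposition $(0\,i)(j\,k)$. Since the $w_i$ anticommute and have scalar squares,
\[A'_s=E_s\oplus E_sw_2w_3\oplus E_sw_1w_3\oplus E_sw_1w_2\]
is a subalgebra of $A_s$. For all $a,b$, the space $\epsilon_aA'_s\epsilon_b$ is a line, spanned by a matrix whose $(a,b)$-entry is invertible in $S$. Hence $A'_s\cong M_4(F_s)$. Because $\Gamma$ permutes the $w_i$, it stabilizes $A'_s$. So $A'_s$ descends to a central simple subalgebra $A'\subseteq A$ of degree $4$ containing $E$. We take for $Q$ its centralizer.
\end{proof}

In particular, if $A$ is an indecomposable algebra of degree $8$ and exponent $2$, then $\inv_E([A])\neq0$ for every quartic subfield $E$ of $A$.

\section{Descent Results}\label{sec_Descent}

In this section $E/F$ is a finite field extension and $M/F$ is an extension of odd degree such that $EM=E\otimes_FM$ is a field. The last condition is automatic if $[E:F]$ is $2$ or $4$.

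\subsection*{Descent for algebras}

\begin{theorem}\label{thm_DescentAlgebras}
Suppose that $[E:F]$ is odd or at most $4$, and let $D\in\Br_2(F)$. If $D_{EM}$ has a quaternion descent to $M$, then $D_E$ has a quaternion descent to $F$.
\end{theorem}
\begin{proof}
Odd degree extensions preserve the index of a $2$-torsion class, so $\ind(D_E)\leq2$. If $[E:F]$ is odd, then even $\ind(D)\leq2$. If $[E:F]=2$, we use Corollary~\ref{cor_Quadratic}. So let $[E:F]=4$, and let $\sigma$ be an adapted involution.

Suppose first that $E$ has a quadratic subfield $K$. Using the subfield $KM$ of $EM$, we have $\Delta(\sigma)_M=\Delta(\sigma_M)$. By Theorem~\ref{thm_Triviality}, this class equals $(\norm_{EM/M}(\ell))\cdot D_M$ for some $\ell\in(EM)^\ast$. Corestriction gives
\[\Delta(\sigma)=[M:F]\,\Delta(\sigma)=\bigl(\norm_{E/F}(\norm_{EM/E}(\ell))\bigr)\cdot D.\]
Hence $\inv_E(D)=0$, and Theorem~\ref{thm_Triviality} applies.

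Suppose next that $E/F$ is primitive, with cubic resolvent $R$. The algebra $M\otimes_FR$ is a product of fields, and one of them, say $M'$, has odd degree over $R$. Since $M\subseteq M'$, the class $D_{EM'}$ has a quaternion descent to $M'$. The previous paragraph, applied to $E_R/R$ and $M'/R$, gives $\inv_{E_R}(D_R)=0$. As in \eqref{eq_Corestrict} we get $\inv_E(D)=0$, and we conclude by Theorem~\ref{thm_Triviality}.
\end{proof}

\subsection*{Descent for quadratic forms}

Passing from quaternion algebras to forms through the Clifford invariant, as in \cite[Theorem 6.6]{LL}, we obtain the following.

\begin{theorem}\label{thm_DescentForms}
Let $\varphi$ be a quadratic form over $F$, possibly singular, such that $(\varphi_{EM})_\an$ is defined over $M$. Then $\rho=(\varphi_E)_\an$ is defined over $F$ in each of the following cases:
\begin{enumerate}
\item $\dim\rho\leq2$;
\item $[E:F]$ is odd or at most $4$, and $\dim\rho=3$;
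\item $[E:F]$ is odd or at most $4$, and $\rho$ is nonsingular of dimension $4$ with trivial discriminant.
\end{enumerate}
\end{theorem}
\begin{proof}
By Springer's theorem, $\rho_{EM}\cong\psi_{EM}$ for a form $\psi$ over $M$. We first reduce to the case where $\varphi$ is nondegenerate. In characteristic not $2$ this is clear. In characteristic $2$, write $\varphi=\varphi'\perp\qf{c_1,\dots,c_r}$ with $\varphi'$ nonsingular. Without changing $\rho$, we may discard some $c_i$ so that the remaining ones are linearly independent over $E^2$. Then $\qf{c_1,\dots,c_r}_E$ is the quasilinear part of $\rho$. If $\rho$ is totally singular we are done. Otherwise our hypotheses force $r\leq1$, so $\varphi$ is nondegenerate.

If $\dim\rho=1$, then $\rho$ is determined by the determinant, or the quasilinear part, of $\varphi$, so it is defined over $F$. If $\dim\rho=3$, put $D=[C_0(\varphi)]$. Then $D_{EM}=[C_0(\psi)_{EM}]$. By Theorem~\ref{thm_DescentAlgebras} we have $C_0(\rho)\cong Q_E$ for a quaternion $F$-algebra $Q$. Hence $\rho\cong\mu(n_Q^0)_E$ with $\mu\in E^\ast$. Comparing determinants, or quasilinear parts, shows that $\mu\in F^\ast E^{\ast2}$.

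In dimensions $2$ and $4$, we claim that there are a Pfister form $\pi$ over $F$ and scalars $\mu\in E^\ast$, $\lambda\in M^\ast$ with
\[\rho\cong\mu\pi_E\qquad\text{and}\qquad\rho_{EM}\cong\lambda\pi_{EM}.\]
If $\dim\rho=2$, take for $\pi$ the norm form of the discriminant algebra of $\varphi$, and for $\mu$ and $\lambda$ nonzero values of $\rho$ and $\psi$. In case (iii), let $D$ be the class of the Clifford algebra of $\varphi$, so that $D_E=e^2(\rho)$. By Lemma~\ref{lem_FourDim}, $\rho_{EM}\cong(\lambda n_{Q'})_{EM}$ with $\lambda\in M^\ast$ and $Q'$ defined over $M$. Theorem~\ref{thm_DescentAlgebras} gives $D_E=[Q_E]$ with $Q$ defined over $F$, and we take $\pi=n_Q$. This proves the claim.

Now $\lambda\mu$ is a similarity factor of $\pi_{EM}$. By the norm principle, $\norm_{M/F}(\lambda)\mu^{[M:F]}$ is a similarity factor of $\pi_E$. As $[M:F]$ is odd, $\rho\cong(\norm_{M/F}(\lambda)\pi)_E$.
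\end{proof}

\section{Counterexamples in even degree at least 6}\label{sec_Counter}

We show that the restriction on $[E:F]$ in Section~\ref{sec_Descent} cannot be weakened. The construction starts with a product of the three quadratic subfields of a biquadratic extension. The Brauer classes split by such a product form a group that does not grow under the field extensions we need. We then deform the product into a field.

Let $k$ be $\mathbb Q$ or $\mathbb F_p(t)$, according to the desired characteristic, and fix a nonarchimedean place $v$ of $k$. By weak approximation there is a separable biquadratic extension $L/k$ such that $L\otimes_kk_v$ is a field. Let $K_1,K_2,K_3$ be its quadratic subfields. We call a field $\Omega\supseteq k$ \emph{admissible} if $L\otimes_k\Omega$ is a field. For such a field we put
\[\cN(\Omega)=\{\gamma\in\Br(\Omega)\mid\gamma_{K_i\Omega}=0\text{ for }i=1,2,3\}.\]
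For $f\in\Omega^\ast$, let $(K_i,f)$ denote the class of the cyclic algebra $(K_i\Omega/\Omega,f)$. Every element of $\cN(\Omega)$ has the shape $(K_1,f)$.

\begin{lemma}\label{lem_Rigid}
Let $\Omega$ be admissible. Let $\Omega'$ be either $\Omega(\!(u)\!)$ or $\Omega(X)$, where $X$ is a projective space or a smooth projective quadric of dimension $3$. Then $\Omega'$ is admissible and $\cN(\Omega)\to\cN(\Omega')$ is bijective.
\end{lemma}
\begin{proof}
Admissibility is clear. Extensions of these types split no quaternion division algebra, so the map is injective. Let $\gamma=(K_1,f)\in\cN(\Omega')$.

Consider a normalized discrete valuation $\omega$ of $\Omega'$, trivial on $\Omega$, with $\omega(f)$ odd. We claim that $K_1$ embeds in its residue field $\kappa$. Let $\chi_i\in H^1(\kappa,\Z/2\Z)$ be the character given by $K_i$, and suppose that $\chi_1\neq0$. As $\chi_2+\chi_3=\chi_1$, there is $j\in\{2,3\}$ with $\chi_j\neq\chi_1$. Then $\chi_1$ remains nonzero over the compositum $K_j\kappa$. Extend $\omega$ to $K_j\Omega'$. This extension is unramified with residue field $K_j\kappa$, so it is inert in $L\Omega'$. Thus all norms from $L\Omega'$ to $K_j\Omega'$ have even value. But $f$ is such a norm, since $K_j\Omega'$ splits $\gamma$. This contradiction proves the claim.

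Next we show that $f\in c\cdot\norm_{K_1\Omega'/\Omega'}((K_1\Omega')^\ast)$ for some $c\in\Omega^\ast$. If $\Omega'=\Omega(\!(u)\!)$, then $f$ has even $u$-adic value by the claim, and principal units are norms. If $\Omega'=\Omega(X)$, then every prime divisor with odd multiplicity in $\mathrm{div}(f)$ splits over $K_1\Omega$. So over $K_1\Omega$ we have $\mathrm{div}(f)=Z+\bar Z$ for a divisor $Z$ and its conjugate $\bar Z$. The Picard group of $X_{K_1\Omega}$ is infinite cyclic with trivial Galois action. Hence $Z=\mathrm{div}(g)$ for some $g$, and $f/(g\bar g)$ is a constant $c$.

Thus $\gamma=(K_1,c)_{\Omega'}$. Since $K_j\Omega'$ splits no quaternion division algebra over $K_j\Omega$, we have $(K_1,c)\in\cN(\Omega)$.
\end{proof}

Choose a separable cubic field extension $k'/k$ in which $v$ splits completely, and let $k''$ be its Galois closure. Both fields embed in $k_v$, so they are admissible. By class field theory there is a class $\beta\in\Br(k')$ with local invariant $1/2$ at two of the three places above $v$, and $0$ at all other places. It lies in $\cN(k')$, so $\beta=(K_1,y)$ for some $y\in k'^\ast$. Let $y_1,y_2,y_3$ be the images of $y$ under the three $k$-embeddings $k'\to k''$, and put $\beta_i=(K_1,y_i)\in\cN(k'')$. Each $\beta_i$ has invariant $1/2$ at some places above $v$ and invariant $0$ at others. Hence
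\begin{equation}\label{eq_NotInvariant}
\text{no $\beta_i$ is invariant under $\mathrm{Gal}(k''/k)$.}
\end{equation}

Let $F_0=k(t_1,t_2)$ be a rational function field and let $\nu_i$ be the norm form of $K_i/k$. For a nonzero scalar $z$, consider the nondegenerate $5$-dimensional form
\[\theta_z=\qf{-1}\perp zt_1\nu_1\perp t_2\nu_2.\]
Its even Clifford algebra is the Clifford algebra of $zt_1\nu_1\perp t_2\nu_2$. Therefore
\[[C_0(\theta_z)]=D+(K_1,z),\qquad\text{where }D=(K_1,t_1)+(K_2,ct_2)\in\Br_2(F_0).\]
Here $c\in k^\ast$ is the discriminant of $K_1$ in characteristic not $2$, and $c=1$ in characteristic $2$. For $z\in k''^\ast$, the class $D+(K_1,z)=(K_1,zt_1)+(K_2,ct_2)$ has index $4$ over $k''F_0$. Indeed, this holds even over $k''(\!(t_1)\!)(\!(t_2)\!)$, because $[Lk'':k'']=4$.

Let $X$ be the projective quadric of $\theta_y$ over $k'F_0$, and let $F_1$ be the function field of its Weil restriction to $F_0$. Then $F_1$ is admissible and $\theta_y$ is isotropic over $k'F_1$. In particular $D+\beta$ has index at most $2$ over $k'F_1$.

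\begin{lemma}\label{lem_Index}
For every $\gamma\in\cN(F_1)$ we have $\ind(D_{F_1}+\gamma)\geq4$.
\end{lemma}
\begin{proof}
The field $k''F_1$ is the function field of $X_1\times X_2\times X_3$ over $k''F_0$, where $X_i$ is the quadric of $\theta_{y_i}$. By Lemma~\ref{lem_Rigid}, the map $\cN(k'')\to\cN(k''F_1)$ is bijective. So $\gamma$ becomes equal over $k''F_1$ to a class $\gamma_0\in\cN(k'')$, and $\gamma_0$ is invariant under $\mathrm{Gal}(k''/k)$. By \eqref{eq_NotInvariant}, $\gamma_0$ differs from each $\beta_i$, and this remains so over $k''F_1$.

The class $D+\gamma_0$ is represented by a division algebra $B$ of degree $4$ over $k''F_0$. We use Merkurjev's index reduction theorem \cite[\S30]{EKM}: a central division algebra stays a division algebra over the function field of a nondegenerate form $\theta$ of dimension at least $3$, unless it contains a homomorphic image of $C_0(\theta)$. Adjoin the function fields of $X_1,X_2,X_3$ in turn. As $C_0(\theta_{y_i})$ is central simple of degree $4$, the exception would require $D+\gamma_0=D+\beta_i$ over a subfield of $k''F_1$. We have excluded this. Hence $B$ is a division algebra over $k''F_1$.
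\end{proof}

\begin{theorem}\label{thm_Counter}
Let $n\geq6$ be even. In every characteristic there are a finitely generated field $F$, a separable field extension $E/F$ of degree $n$, a cubic extension $M/F$ such that $EM=E\otimes_FM$ is a field, and a class $D\in\Br_2(F)$ with the following property: $D_{EM}$ has a quaternion descent to $M$, but $D_E$ has no quaternion descent to $F$.
\end{theorem}
\begin{proof}
Since $k$ is infinite, there is a monic separable polynomial $g\in k[T]$ of degree $n$ with
\[k[T]/(g)\cong K_1\times K_2\times K_3^{(n-4)/2}.\]
Put $F_2=F_1(u)$ and $E_2=F_2[T]/(g(T)-u)$. Then $E_2=F_1(T)$ is a separable field extension of $F_2$ of degree $n$, and $k'E_2=k'\otimes_kE_2$ is a field. Let $Y$ be the Weil restriction, from $k'E_2$ to $F_2$, of the conic of $\beta$. It is geometrically integral. We set
\[F=F_2(Y),\qquad E=E_2\otimes_{F_2}F,\qquad M=k'\otimes_kF.\]
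Then $E$, $M$ and $EM=k'E_2\otimes_{F_2}F$ are fields, and $EM$ splits $\beta$. So $D_{EM}=(D+\beta)_{EM}$. As $D+\beta$ has index at most $2$ over $M\supseteq k'F_1$, the class $D_{EM}$ has a quaternion descent to $M$.

By Hensel's lemma,
\[E_2\otimes_{F_2}F_1(\!(u)\!)\cong\bigl(K_1\times K_2\times K_3^{(n-4)/2}\bigr)\otimes_kF_1(\!(u)\!).\]
Each $K_ik'$ splits $\beta$. So over $F_1(\!(u)\!)$ the variety $Y$ is a product of Weil restrictions of projective lines, and it is rational. Its function field $\Omega=F_1(\!(u)\!)(Y)$ contains $F$ and is purely transcendental over $F_1(\!(u)\!)$.

Suppose that $D_E=[Q_E]$ for a quaternion $F$-algebra $Q$. Since $n\geq6$, each of $K_1\Omega,K_2\Omega,K_3\Omega$ is a factor of $E\otimes_F\Omega$. Hence $(D+[Q])_\Omega\in\cN(\Omega)$. By Lemma~\ref{lem_Rigid}, this class equals $\gamma_\Omega$ for some $\gamma\in\cN(F_1)$. Then $(D+\gamma)_\Omega=[Q_\Omega]$ has index at most $2$. The extension $\Omega/F_1$ preserves indices, so this contradicts Lemma~\ref{lem_Index}.
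\end{proof}

\begin{corollary}\label{cor_CounterForms}
Let $n\geq6$ be even and $m\geq3$. In every characteristic there are a separable extension $E/F$ of degree $n$, a cubic extension $M/F$ linearly disjoint from it, and a nondegenerate form $\varphi$ over $F$ such that $(\varphi_{EM})_\an$ has dimension $m$ and is defined over $M$, while $(\varphi_E)_\an$ is not defined over $F$. For $m=4$, the form $\varphi$ can be taken with trivial discriminant.
\end{corollary}
\begin{proof}
We start with the fields constructed in Theorem~\ref{thm_Counter}. Note that $D_E\neq0$, so $D_{EM}\neq0$, and that $y\nu_1\cong\nu_1$ over $EM$.

For $m=3$ take $\varphi=\theta_1$. Over $M$ we have $\theta_y\sim\psi$ for a nondegenerate ternary form $\psi$. So $\varphi_{EM}\sim\psi_{EM}$, and $\psi_{EM}$ is anisotropic because $D_{EM}\neq0$. If $(\varphi_E)_\an$ came from a form over $F$, the even Clifford algebra of that form would be a quaternion descent of $D_E$.

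For $m=4$, let $\alpha_z$ be the Albert form in the Witt class of
\[\qf{1,-zt_1}\otimes\nu_1\perp-\qf{1,-ct_2}\otimes\nu_2,\]
and take $\varphi=\alpha_1$. Then $\alpha_y$ is isotropic over $M$, and $\varphi\cong\alpha_y$ over $EM$. So $(\varphi_{EM})_\an$ has dimension $4$ and is defined over $M$. By Lemma~\ref{lem_FourDim}, $(\varphi_E)_\an$ is not defined over $F$.

In these examples $k$ is algebraically closed in $E$, so $\nu_1$ is anisotropic over $E$. Given an example of dimension $m$ with this property, put $\rho=(\varphi_E)_\an$ and consider $\varphi\perp x\nu_1$ over $F(\!(x)\!)$. Its anisotropic part over $E(\!(x)\!)$ is $\rho\perp x\nu_1$, of dimension $m+2$. Over $EM(\!(x)\!)$ this form is defined over $M(\!(x)\!)$. Suppose that $\rho\perp x\nu_1\cong\psi_{E(\!(x)\!)}$ for a form $\psi$ over $F(\!(x)\!)$.

As $\psi$ is anisotropic over a complete discretely valued field, the vectors on which $\psi$ has valuation at least $i$ form a lattice $\Lambda_i$. The forms $\psi$ and $x^{-1}\psi$ induce anisotropic residue forms on $\Lambda_0/\Lambda_1$ and $\Lambda_1/\Lambda_2$, see \cite[\S19]{EKM}. These residue forms stay anisotropic over $E$. Indeed, a zero outside the radical of the polar form would lift to a zero of $\psi_{E(\!(x)\!)}$ by Hensel's lemma. A zero inside the radical is impossible, since anisotropic totally singular forms stay anisotropic over separable extensions. It follows that the lattices $\Lambda_i\otimes_FE$ are the corresponding lattices of $\psi_{E(\!(x)\!)}$. So the first residue form of $\psi$ becomes isometric to $\rho$ over $E$, a contradiction. The corollary follows by induction.
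\end{proof}

Combining Theorems~\ref{thm_DescentAlgebras}, \ref{thm_DescentForms} and~\ref{thm_Counter} with Corollary~\ref{cor_CounterForms}, we obtain the exact range of odd degree descent.

\begin{theorem}\label{thm_Range}
Fix a characteristic and an integer $n\geq1$. Let $F$ range over all fields of this characteristic, $E/F$ over all extensions of degree $n$, and $M/F$ over all odd degree extensions linearly disjoint from $E$. The following are equivalent:
\begin{enumerate}
\item for every $D\in\Br_2(F)$, if $D_{EM}$ has a quaternion descent to $M$, then $D_E$ has a quaternion descent to $F$;
\item for every form $\varphi$ over $F$ with $\dim(\varphi_E)_\an=3$, if $(\varphi_{EM})_\an$ is defined over $M$, then $(\varphi_E)_\an$ is defined over $F$;
\item the implication in \textup{(ii)} holds for every $\varphi$ such that $(\varphi_E)_\an$ is nonsingular of dimension $4$ with trivial discriminant;
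\item $n$ is odd or $n\leq4$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem_Open}
Two questions are not settled here. First, for quadratic forms of arbitrary dimension, odd degree descent holds when $n$ is odd or $n=2$, because such extensions are excellent. It fails for even $n\geq6$ in each dimension $m\geq3$. For $n=4$ we can neither prove nor disprove it beyond the cases of Theorem~\ref{thm_DescentForms}. Second, the extensions in Theorem~\ref{thm_Counter} are not Galois, and we do not know whether Theorem~\ref{thm_DescentAlgebras} holds for triquadratic extensions.
\end{remark}

\end{document}
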